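\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\err}{\mathrm{err}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\EnbPI}{\texttt{EnbPI}}

\title{Conformal prediction for time series that do not mix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sliding-window conformal intervals for time series whose dependence need not decay, and show that their coverage is controlled by the time irreversibility of the dynamics. Suppose each observation is a function of $L+1$ consecutive states of a hidden Markov chain. Theoretically, we prove that intervals built at level $\alpha$ from $T$ residuals have average miscoverage $O(\sqrt{\alpha+L/T+\eta})$. Here $\eta$ is the squared Hellinger distance between the law of a pair of states, at a lag of order $L+\alpha T$, and its time reversal. The chain need not be mixing, stationary or reversible, and the predictor may be arbitrarily inaccurate. All three terms are necessary. We also determine, up to constants, the smallest miscoverage that any method with bounded intervals can guarantee. Methodologically, we show that adaptive conformal inference can be clipped to the range of the recent residuals at a cost of this optimal order. This gives bounded intervals with asymptotically nominal coverage, for example for nonlinear autoregressions whose parameters follow random walks.
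\end{abstract}

\section{Introduction}\label{sec:intro}

Forecasts of renewable generation, demand and prices are used together with prediction intervals. A common way to obtain such intervals is to attach empirical quantiles of recent residuals to a black-box forecast. The \EnbPI{} method of \citet{XuXie} does this with an ensemble predictor and a sliding window. It is intended for series whose level, volatility and dynamics drift over time.

The theory for these intervals covers a different situation. The guarantees for \EnbPI{} require an accurate predictor and errors that are independent or weakly dependent. Later work removes the accuracy condition, but still requires the series to forget its past, or its distribution to change little, within the window. Neither holds for standard models of drift, such as random-walk coefficients or volatility close to a unit root. Feedback methods control the long-run error of any sequence, but they need either a known bound on the scores or permission to output the whole real line.

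Some assumption is unavoidable. If the residuals follow a long sawtooth, then nearly every residual exceeds all of those in the window, although the series can be made stationary. A symmetric random walk is just as persistent, yet it sets a new record in only a fraction of order $T^{-1/2}$ of its first $T$ steps. The difference is that the sawtooth reveals the direction of time. We show that this explanation is general and quantitative.

\subsection{Contributions}

We bound the miscoverage of sliding-window intervals by a coefficient of irreversibility, without using any decay of dependence.
\begin{itemize}
\item We prove a finite-sample rank inequality for arbitrary scores with memory, on an arbitrary time-homogeneous Markov chain with an arbitrary initial law (Theorem~\ref{thm:main}). It applies to \EnbPI{} with any base learner. For reversible dynamics started away from equilibrium, as happens when the predictor is trained on the same trajectory, the coefficient is bounded by the growth of entropy (Theorem~\ref{thm:entropy}).
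\item We show that the inequality is sharp in all of its parameters. Moreover, the smallest miscoverage attainable by \emph{any} rule with bounded intervals is of order $\sqrt{L/T}+\sqrt\eta$, with $\eta$ taken at lag $L$ (Theorem~\ref{thm:lower}).
\item We show that any online method can be clipped to the range of the last $T$ residuals at a cost of that order. This yields bounded intervals with asymptotically nominal coverage (Theorem~\ref{thm:algo}). They retain conditional coverage and oracle width when the residuals are i.i.d.\ (Proposition~\ref{prop:width}).
\end{itemize}

Section~\ref{sec:setup} defines the intervals and the coefficient. Section~\ref{sec:theory} states the upper and lower bounds. Section~\ref{sec:algo} gives the algorithm, and Section~\ref{sec:drift} treats drifting autoregressions. Section~\ref{sec:conclusion} discusses limitations. All proofs are in Appendix~\ref{app:proofs}.

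\subsection{Literature review}

Split conformal prediction under mixing was analyzed by \citet{Oliveira} and \citet{Zheng}. For a stationary series and a pretrained predictor with memory $L$, \citet{BP} bound the loss of coverage by $\min_\tau\{(\tau+L)/(T-L+1)+2\beta(\tau)\}$, where $\beta$ is the mixing coefficient. They derive this from a more general bound in terms of switch coefficients. \citet{LWO} treat a leave-a-window-out jackknife under algorithmic stability. \citet{Zhai} replace mixing by functional dependence and allow Gaussian long memory. \citet{NexCP} bound the loss by total variation distances from exchangeability. These results give coverage close to $1-\alpha$ when their error terms are small. On the classes considered here, that conclusion is false for the uncorrected interval (Theorem~\ref{thm:lower}), so a different type of bound is needed.

Adaptive conformal inference \citep{ACI} has long-run coverage on every sequence, but it may return infinite intervals; see \citet{Zaffran}. Quantile tracking \citep{PID} and multivalid prediction \citep{MVP} give guarantees for bounded scores. Our algorithm uses the update of \citet{ACI}. What is new is the bound on the cost of forbidding infinite intervals.

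The closest result comes from outside this literature. \citet{CFP} proved that the initial state of a stationary reversible chain is an $\varepsilon$-outlier on its own trajectory with probability at most $\sqrt{2\varepsilon}$, and that the square root is necessary. This gives, with a better constant, the special case of our bound in which the chain is stationary and exactly reversible and the score depends on a single state. Their proof uses the fact that past and future scores are conditionally i.i.d.\ given the present state. That fails for a residual such as $Y_t-\hat f(Y_{t-1})$, which time reversal turns into a different statistic. It also fails for irreversible or non-stationary chains.

Finally, our proofs adapt ideas from three other sources. Lemma~\ref{lem:area} builds on the comparison of the areas under a monotone map and its inverse, which \citet{DKNP} used for symmetric random walks on $\mathrm{Homeo}^+(\R)$. Bounding the mean of an antisymmetric statistic by a measure of irreversibility is the principle behind thermodynamic uncertainty relations \citep{BS,HV}. Bounding Hellinger distances by entropy increments is familiar from \citet{BDKY}.

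\section{Problem setup}\label{sec:setup}

We observe pairs $(X_t,Y_t)$, where $Y_t$ is real and $X_t$ may contain past responses. Training ends at time $0$. The $\sigma$-field $\cG$ contains everything used in training, including any bootstrap randomness. The fitted predictor $\hat f$ is $\cG$-measurable and otherwise arbitrary. We predict at times $t=1,\dots,n$ with a window of length $T\le n$.

\subsection{Sliding-window prediction interval}

Let $e_t=Y_t-\hat f(X_t)$ for $t\ge1$. The initial window $e_{1-T},\dots,e_0$ consists of arbitrary $\cG$-measurable numbers, such as out-of-bag residuals. Write $e_{t,(1)}\le\dots\le e_{t,(T)}$ for the sorted values of $e_{t-T},\dots,e_{t-1}$. We call
\begin{equation}\label{eq:interval}
\widehat C_t=\big[\hat f(X_t)+e_{t,(i)},\ \hat f(X_t)+e_{t,(j)}\big]
\end{equation}
\emph{$k$-trimmed} if $i\le k+1$ and $j\ge T-k$. The indices may depend on the data. With batch size one, \EnbPI{} uses the $\hat\beta$ and $1-\alpha+\hat\beta$ sample quantiles for some $\hat\beta\in[0,\alpha]$, so it is $\lfloor\alpha T\rfloor$-trimmed. The $0$-trimmed interval is the \emph{range interval} $J_t$.

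\subsection{Irreversibility coefficient}

Let $(Z_t)_{t\ge0}$ be a time-homogeneous Markov chain on a standard Borel space. Let $\tau$ be uniform on $\{0,\dots,n-1\}$ and independent of the chain. Denote by $Q_m$ the law of $(Z_\tau,Z_{\tau+m})$, and by $Q_m^\top$ the law of the swapped pair. The \emph{irreversibility at lag $m$} is
\begin{equation}\label{eq:eta}
\eta_m:=H^2(Q_m,Q_m^\top),\qquad\text{where } H^2(Q,Q'):=\int\big(\sqrt{dQ}-\sqrt{dQ'}\big)^2.
\end{equation}
For a stationary chain, $\eta_m$ does not depend on $n$. It is at most $\KL(Q_m\|Q_m^\top)$, the entropy production of the chain sampled every $m$ steps. The following stationary cases are useful to keep in mind.

\begin{enumerate}
\item[] (Example 1) If the chain is reversible, then $\eta_m=0$ for all $m$, however slowly it mixes. This covers reversible regime switching and infinite exchangeable sequences. It also covers every Gaussian series with autocovariance $\int_{-1}^1\lambda^{|j|}\mu(d\lambda)$, including long-memory fractionally integrated noise. For the state, take the Gaussian field with $\mathrm{Cov}(Z_s(g),Z_t(g'))=\int\lambda^{|t-s|}gg'\,d\mu$, in the coordinates of an orthonormal basis of $L^2(\mu)$.
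\item[] (Example 2) If the chain is $\beta$-mixing, then $\eta_m\le4\beta(m)$, because $Q_m$ and $Q_m^\top$ are both within $\beta(m)$ of the same product law in total variation. Thus small irreversibility is a weaker requirement than mixing of the chain.
\item[] (Example 3) For a deterministic rotation of a cycle of length greater than $2m$, which generates the sawtooth, $\eta_m=2$.
\end{enumerate}

\section{Theoretical analysis}\label{sec:theory}

We first bound the miscoverage and then show that the bound cannot be improved.

\subsection{Coverage guarantees}

\begin{assumption}[Hidden state]\label{as:state}
Conditionally on $\cG$, the sequence $(Z_t)_{t\ge0}$ is a time-homogeneous Markov chain with kernel $P$ and an arbitrary initial law.
\end{assumption}

\noindent\emph{Discussion on Assumption~\ref{as:state}.} The chain is neither observed nor known. Under this assumption, $\eta_m$ is computed from the conditional law given $\cG$. If $\hat f$ was trained on independent data, the initial law may be stationary. If it was trained on the same trajectory, we include $Z_0$ in $\cG$, and the initial law is a point mass.

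\begin{assumption}[Memory]\label{as:memory}
There are $L\ge1$, $\delta\ge0$ and a measurable map $\varphi$ such that $\PP\big((X_t,Y_t)\ne\varphi(Z_{t-L},\dots,Z_t)\big)\le\delta$ for all $t\ge L$.
\end{assumption}

\noindent\emph{Discussion on Assumption~\ref{as:memory}.} Observation noise can be included in the state. The map $\varphi$ need not treat its arguments symmetrically. Hence the observed series can be strongly irreversible even when $\eta_m=0$. Fast dynamics of any kind can be placed in $\varphi$, and only the persistent part needs to be carried by the chain. Section~\ref{sec:drift} uses this freedom.

\medskip
The main step concerns a running maximum. If a past maximum is transformed by its conditional distribution function given the current state, it becomes uniform. Each transition of the chain then acts by a monotone map of $[0,1]$, and the reversed transition acts by the inverse map. A map and its inverse together push mass upward. A new record pushes it upward as well. Since the law of the transformed maximum barely changes, both effects must be small. The next two lemmas make this precise.

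For continuous distribution functions $F,G$, a point $s\in\R$ and a level $c\in(0,1)$, define
\begin{align*}
A_c(F,G)&=\int(G(z)-c)_+\,dF(z),\qquad \Delta_c=A_c(F,G)-A_c(G,F),\\
D_c&=\int(G(z\vee s)-c)_+\,dF(z)-\frac{(1-c)^2}{2}-\frac{\Delta_c}{2}.
\end{align*}

\begin{lemma}\label{lem:area}
For all such $F,G,s$ and $c$:
\begin{enumerate}
\item[(i)] $0\le D_c\le1$;
\item[(ii)] $D_{r/4}+D_{3r/4}\ge r^2/16$ whenever $0<r\le F(s)$;
\item[(iii)] $\Delta_c^2\le32\int_0^1D_{c'}\,dc'$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:record}
Let $W,W'$ take values in a standard Borel space, and let $M,V$ be real random variables. Suppose that, given $W$, the variable $M$ is atomless and independent of $(W',V)$. Suppose also that
\begin{equation}\label{eq:shift}
\EE\, g(W',M\vee V)\le\EE\, g(W,M)+\rho
\end{equation}
for every measurable $g$ with values in $[0,1]$. If $Q$ is the law of $(W,W')$, then
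\[
\PP(V>M)\le8\sqrt{2\rho}+32\,H(Q,Q^\top).
\]
\end{lemma}

A \emph{score with memory $L$} is a sequence $S_t=s(Z_{t-L},\dots,Z_t)$, $t\ge L$, where $s$ is any real measurable function. Its rank in the window is
\[
R_t=\#\{i:\ \max(L,t-T)\le i<t,\ S_i\ge S_t\},
\]
with $R_t=0$ for $t<L$. Our main result is the following.

\begin{theorem}[Rank inequality without mixing]\label{thm:main}
Let $(Z_t)$ be any time-homogeneous Markov chain with any initial law, and let $S_t$ be any score with memory $L\ge1$. For all integers $n\ge T\ge1$, $k\ge0$ and $m\ge L+2k$,
\begin{equation}\label{eq:main}
\frac1n\sum_{t=1}^n\PP(R_t\le k)\ \le\ B_m:=41\sqrt{\frac mT}+64\sqrt{\eta_m}.
\end{equation}
If the chain is stationary, then $\PP(R_t\le k)\le B_m$ at every $t\ge T+L$.
\end{theorem}

\begin{corollary}[Miscoverage of sliding-window intervals]\label{cor:enbpi}
Under Assumptions~\ref{as:state} and~\ref{as:memory}, any $k$-trimmed intervals satisfy, for every $m\ge L+2k$,
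\[
\frac1n\sum_{t=1}^n\PP(Y_t\notin\widehat C_t)\le2\,\EE B_m+(T+1)\delta.
\]
\end{corollary}

For \EnbPI{}, take $m=L+2\lfloor\alpha T\rfloor$. When $\delta=0$, the bound is of order $\sqrt{\alpha+L/T+\EE\eta_m}$. It involves no property of $\hat f$ and no property of the residual distribution.

Training on the same trajectory makes the conditional law non-stationary, so $\eta_m$ can be positive even for a reversible kernel. The next result bounds this effect. The reversing measure may be infinite, which allows unit roots.

\begin{theorem}[Irreversibility from a non-stationary start]\label{thm:entropy}
Suppose that $\pi(dx)P(x,dy)$ is symmetric for some $\sigma$-finite measure $\pi$. Suppose that, for $t\ge1$, the law of $Z_t$ has a density $f_t$ with respect to $\pi$, and that $\log f_t(Z_t)$ is integrable. Put $h_t=-\EE\log f_t(Z_t)$. Then, for $1\le m\le n$,
\[
\eta_m\le\frac{2m}{n}\,(4+h_{2n}-h_1).
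\]
\end{theorem}

For a finite chain with positive stationary law $\pi$, we have $h_{2n}-h_1\le\log(1/\min_x\pi(x))$ from every starting point. In general, $\eta_m$ is of no larger order than $m/T$ once $n\ge T(1+h_{2n}-h_1)$. No spectral gap is involved.

\subsection{Lower bounds}

Let $\mathcal P(L,m,\eta)$ be the class of stationary series $Y_t=s(Z_{t-L},\dots,Z_t)$ whose underlying chain is stationary and has $\eta_m\le\eta$. A \emph{bounded rule} is a measurable, possibly randomized, map from $(Y_1,\dots,Y_T)$ to a bounded interval $\widehat C$. Its length may depend on the data in any way.

\begin{theorem}[Sharpness and minimax miscoverage]\label{thm:lower}
Let $L\ge1$ and $\eta\in[0,1]$.
\begin{enumerate}
\item[(i)] If $k\ge0$ and $m=L+2k\le T$, then some series in $\mathcal P(L,m,\eta)$ satisfies
\[
\PP\big(\#\{1\le i\le T:Y_i\ge Y_{T+1}\}\le k\big)\ge\frac1{80}\Big(\sqrt{m/T}+\sqrt\eta\Big).
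\]
\item[(ii)] If $L\le T$, then, with the infimum taken over all bounded rules,
\[
\frac1{160}\Big(\sqrt{L/T}+\sqrt\eta\Big)\le\inf_{\widehat C}\ \sup_{\mathcal P(L,L,\eta)}\PP(Y_{T+1}\notin\widehat C)\le128\Big(\sqrt{L/T}+\sqrt\eta\Big).
\]
\end{enumerate}
\end{theorem}

Part (ii) locates, up to constants, the levels $\alpha$ at which bounded distribution-free intervals exist. It is the counterpart of the familiar threshold of order $1/T$ for exchangeable data.

\begin{remark}[Scope]\label{rem:scope}
Theorem~\ref{thm:main} applies to any real conformity score, so it also covers vector responses and classification. If the predictor is refitted at each step on the last $L'$ observations and $\delta=0$, the residual is a score with memory $L+L'$. If the window is updated only every $s$ steps, Corollary~\ref{cor:enbpi} holds with $k+s-1$ in place of $k$.
\end{remark}

\section{Clipped algorithm}\label{sec:algo}

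By Theorem~\ref{thm:lower}(i), a fixed empirical quantile can have miscoverage of order $\sqrt\alpha$. Feedback on the level removes this loss. In adaptive conformal inference, a negative level calls for the whole real line. Algorithm~\ref{algo} returns the range interval instead.

\begin{algorithm}[h]
\caption{Clipped sliding-window intervals}\label{algo}
\begin{algorithmic}[1]
\REQUIRE Predictor $\hat f$, initial window, level $\alpha\in(0,1)$, step size $\gamma\in(0,1]$.
\STATE Set $a_1=\alpha$.
\FOR{$t=1,\dots,n$}
\STATE If $a_t\ge1$, return $\widehat C_t=\emptyset$. Otherwise set $k_t=\lfloor T\max(a_t,0)\rfloor$ and return the shortest interval \eqref{eq:interval} with $j-i+1=T-k_t$.
\STATE Observe $Y_t$, set $\err_t=\one\{Y_t\notin\widehat C_t\}$, and slide the window.
\STATE Set $a_{t+1}=a_t+\gamma\,(\alpha-\err_t\one\{a_t\ge0\})$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Nominal coverage with bounded intervals]\label{thm:algo}
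Under Assumptions~\ref{as:state} and~\ref{as:memory}, let
$\kappa=2\inf_{m\ge L}\EE B_m+(T+1)\delta$.
\begin{enumerate}
\item[(i)] For any prediction sets $C_1,\dots,C_n$, replacing $C_t$ by $C_t\cap J_t$ adds at most $\kappa n$ errors in expectation.
\item[(ii)] Algorithm~\ref{algo} satisfies $\widehat C_t\subseteq J_t$ for all $t$, and
\[
\EE\Big|\frac1n\sum_{t=1}^n\err_t-\alpha\Big|\le\frac2{\gamma n}+\kappa.
\]
\end{enumerate}
\end{theorem}

\subsection{Properties of the algorithm}

\noindent\emph{No knowledge of the dynamics.} The algorithm uses neither $L$ nor $m$, and it does not refit the predictor. With $\gamma=T^{-1/2}$ and $\delta=0$, its coverage error is $O(\sqrt{m/T}+\EE\sqrt{\eta_m})$ for the best $m\ge L$. It therefore suffices that the chain be nearly reversible at \emph{some} lag much shorter than the window. This happens if the chain mixes quickly. It also happens if the chain moves so slowly that noise dominates trend over short lags.

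\medskip
\noindent\emph{Other online guarantees.} Part (i) applies to any method. A long-run guarantee within groups or time intervals survives clipping, up to the same additional errors.

\medskip
\noindent\emph{Conditional coverage and width.} The feedback costs nothing asymptotically in the i.i.d.\ case. For a distribution $F$, let $w(a)$ be the infimal length of an interval with $F$-probability at least $1-a$, and let $w(a)=\infty$ if there is none. When $\hat f$ is the true regression function, $w(\alpha)$ is the oracle width of \citet{XuXie}.

\begin{proposition}\label{prop:width}
Suppose that $e_{1-T},\dots,e_n$ are i.i.d.\ with a continuous distribution function $F$, and that each $e_t$, $t\ge1$, is independent of the past and $X_t$. Then for each $t$ there is a random variable $r_t\ge0$ with $\EE r_t^2\le14\gamma+60/T$ such that Algorithm~\ref{algo} satisfies
\[
\big|\PP(Y_t\notin\widehat C_t\mid\text{past},X_t)-\alpha\big|\le r_t
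\quad\text{and}\quad
\mathrm{length}(\widehat C_t)\le w(\alpha-r_t).
\]
\end{proposition}

\section{Autoregressions with drifting parameters}\label{sec:drift}

Consider the model
\begin{equation}\label{eq:tvp}
Y_t=\mu(\Theta_t)+\sigma(\Theta_t)\{f(\Theta_t,X_t)+\epsilon_t\},\qquad
\Theta_t=A\Theta_{t-1}+g_t,
\end{equation}
where $X_t=(Y_{t-1},\dots,Y_{t-p})$. The innovations $\epsilon_t\sim N(0,1)$ and $g_t\sim N(0,I_d)$ are independent. The matrix $A$ is symmetric with eigenvalues in $[-1,1]$, and $\Theta$ starts from zero at some fixed time $t_0\le0$. The functions $\mu$, $\sigma>0$ and $f$ are measurable, and $|f|\le b$. Thus the level, the volatility and the regression function may all wander without bound on their persistence. The case $A=I_d$ gives random-walk parameters.

\begin{corollary}\label{cor:drift}
In model \eqref{eq:tvp}, let $\hat f$ be trained by any algorithm on the same trajectory up to time $0$. There is a constant $C$, depending only on $b$ and $p$, such that the following hold for all $n\ge T\ge2$. The intervals of \EnbPI{} satisfy
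\[
\frac1n\sum_{t=1}^n\PP(Y_t\notin\widehat C_t)\le C\sqrt{\Big(\alpha+\frac{\log T}{T}\Big)\Big(1+\frac{dT\log n}{n}\Big)},
\]
and Algorithm~\ref{algo} with $\gamma=T^{-1/2}$ satisfies
\[
\EE\Big|\frac1n\sum_{t=1}^n\err_t-\alpha\Big|\le C\sqrt{\frac{\log T}{T}+\frac{d\log T\log n}{n}}.
\]
\end{corollary}

The bounds are uniform in $A$, $\mu$, $\sigma$, $f$ and the learning algorithm. The series need not be stationary, mixing or reversible, and its residuals need not have any moments.

\section{Conclusions and Discussions}\label{sec:conclusion}

For state-space time series, persistence alone cannot destroy the coverage of sliding-window conformal intervals. At worst it turns $\alpha$ into a multiple of $\sqrt\alpha$. Any larger loss must come from long memory in the score or from irreversibility. The same two quantities determine when bounded intervals are possible at all, and a clipped feedback rule attains nominal coverage when they are small.

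The results have limitations. The constants are large and have not been optimized, so \eqref{eq:main} is informative only for small $\alpha$ and long windows. The guarantees are marginal or averaged over time, apart from Proposition~\ref{prop:width}. For rapidly mixing series, the bounds of \citet{BP} on the uncorrected interval are sharper than ours. Finally, $\eta_m$ refers to a hidden state, and we do not estimate it. Sharp constants, and a fixed-time version of \eqref{eq:main} for non-stationary chains, remain open.

\begin{thebibliography}{99}
\bibitem[Angelopoulos et~al.(2023)]{PID} A.~Angelopoulos, E.~Cand\`es and R.~Tibshirani. Conformal PID control for time series prediction. \emph{NeurIPS}, 2023.
\bibitem[Barato and Seifert(2015)]{BS} A.~Barato and U.~Seifert. Thermodynamic uncertainty relation for biomolecular processes. \emph{Phys. Rev. Lett.} 114, 2015.
\bibitem[Barber et~al.(2023)]{NexCP} R.~Barber, E.~Cand\`es, A.~Ramdas and R.~Tibshirani. Conformal prediction beyond exchangeability. \emph{Ann. Statist.} 51, 2023.
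\bibitem[Barber and Pananjady(2025)]{BP} R.~Barber and A.~Pananjady. Predictive inference for time series: why is split conformal effective despite temporal dependence? arXiv:2510.02471, 2025.
\bibitem[Bastani et~al.(2022)]{MVP} O.~Bastani, V.~Gupta, C.~Jung, G.~Noarov, R.~Ramalingam and A.~Roth. Practical adversarial multivalid conformal prediction. \emph{NeurIPS}, 2022.
\bibitem[Benjamini et~al.(2015)]{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.} 43, 2015.
\bibitem[Chikina et~al.(2017)]{CFP} M.~Chikina, A.~Frieze and W.~Pegden. Assessing significance in a Markov chain without mixing. \emph{PNAS} 114, 2017.
\bibitem[Deroin et~al.(2013)]{DKNP} B.~Deroin, V.~Kleptsyn, A.~Navas and K.~Parwani. Symmetric random walks on $\mathrm{Homeo}^+(\R)$. \emph{Ann. Probab.} 41, 2013.
\bibitem[Gibbs and Cand\`es(2021)]{ACI} I.~Gibbs and E.~Cand\`es. Adaptive conformal inference under distribution shift. \emph{NeurIPS}, 2021.
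\bibitem[Hasegawa and Van~Vu(2019)]{HV} Y.~Hasegawa and T.~Van~Vu. Fluctuation theorem uncertainty relation. \emph{Phys. Rev. Lett.} 123, 2019.
\bibitem[Jiang et~al.(2026)]{LWO} H.~Jiang, R.~Barber, A.~Pananjady and Y.~Xie. Leave a window out: modifying the jackknife for predictive inference in time series. arXiv:2605.30292, 2026.
\bibitem[Massart(1990)]{Massart} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1990.
\bibitem[Oliveira et~al.(2024)]{Oliveira} R.~Oliveira, P.~Orenstein, T.~Ramos and J.~Romano. Split conformal prediction and non-exchangeable data. \emph{JMLR} 25, 2024.
\bibitem[Xu and Xie(2020)]{XuXie} C.~Xu and Y.~Xie. Conformal prediction for time series. arXiv:2010.09107, 2020.
\bibitem[Zaffran et~al.(2022)]{Zaffran} M.~Zaffran, O.~F\'eron, Y.~Goude, J.~Josse and A.~Dieuleveut. Adaptive conformal predictions for time series. \emph{ICML}, 2022.
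\bibitem[Zhai et~al.(2026)]{Zhai} P.~Zhai, M.~Cheng and W.~B.~Wu. Valid and efficient split conformal regression for time series. arXiv:2609.33866, 2026.
\bibitem[Zheng and Proutiere(2024)]{Zheng} F.~Zheng and A.~Proutiere. Conformal predictions under Markovian data. \emph{ICML}, 2024.
\end{thebibliography}

\appendix
\section{Proofs}\label{app:proofs}

We use the standard facts that $H$ is a metric, that $H^2$ is jointly convex, and that $H^2\le\min(\KL,2\,\mathrm{TV})$. We write $|\cdot|$ for the area of a plane set.

\begin{proof}[Proof of Lemma~\ref{lem:area}]
Let $F^{-1}$ and $G^{-1}$ be the quantile functions. Put $g=G\circ F^{-1}$, which is nondecreasing. In the open unit square, define
\[
E=\{(u,v):v\le g(u)\}=\{(u,v):G^{-1}(v)\le F^{-1}(u)\}.
\]
Since $F$ and $G$ are continuous, the set where $G^{-1}(v)=F^{-1}(u)$ has area zero. Hence
\[
A_c(F,G)=|E\cap\{v>c\}|,\qquad A_c(G,F)=|E^c\cap\{u>c\}|.
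\]
The two sets partition the square $(c,1)^2$, and their parts outside that square have total area
\[
\Lambda_c:=|E\cap\{u<c<v\}|+|E^c\cap\{v<c<u\}|.
\]
Therefore $A_c(F,G)=\frac12\{(1-c)^2+\Lambda_c+\Delta_c\}$. Put $a=F(s)$ and $b=G(s)$. Since $G(z\vee s)=G(z)\vee b$,
\[
\int(G(z\vee s)-c)_+\,dF(z)-A_c(F,G)=|E^c\cap\{c<v<b\}|.
\]
It follows that
\begin{equation}\label{eq:D}
D_c=\tfrac12\Lambda_c+|E^c\cap\{c<v<b\}|.
\end{equation}
The three sets that appear here are disjoint, which proves (i).

\emph{Proof of (ii).} Let $c<a$. If $b\ge c$, consider the rectangle $(0,c)\times(c,b)$. Its points in $E$ are counted in $\Lambda_c$, and its other points are counted in the last term of \eqref{eq:D}. So $D_c\ge c(b-c)/2$. If $b<c$, note that $g(u)\le b$ for $u<a$. The rectangle $(c,a)\times(b,c)$ then lies in $E^c\cap\{v<c<u\}$, so $D_c\ge(a-c)(c-b)/2$. In both cases,
\[
D_c\ge\tfrac12\min(c,a-c)\,|b-c|.
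\]
For $r\le a$ and $c\in\{r/4,3r/4\}$, the minimum is at least $r/4$. Also $|b-r/4|+|b-3r/4|\ge r/2$. This proves (ii).

\emph{Proof of (iii).} Let $E_0=\{v\le u\}$. We have
\[
\Delta_c=\iint\one_E\,(\one\{v>c\}+\one\{u>c\})\,du\,dv-(1-c),
\]
and the right side vanishes when $E$ is replaced by $E_0$. Thus $|\Delta_c|\le2|E\triangle E_0|$.

Use coordinates $(u,v)=(x-y,x+y)$, so that $du\,dv=2\,dx\,dy$. Suppose that this point belongs to $E\triangle E_0$ and that $y\ne0$.
\begin{itemize}
\item If $y>0$, the point is in $E$. By monotonicity, $g(x)>x$ and $(x-y,x)\times(x,x+y)\subseteq E$.
\item If $y<0$, the point is in $E^c$. By monotonicity, $g(x)<x$ and $(x,x-y)\times(x+y,x)\subseteq E^c$.
\end{itemize}
In either case $y^2\le\Lambda_x$, and only one sign of $y$ can occur for a given $x$. Hence $|E\triangle E_0|\le2\int_0^1\sqrt{\Lambda_x}\,dx$. By Cauchy--Schwarz and \eqref{eq:D},
$\Delta_c^2\le16\int_0^1\Lambda_x\,dx\le32\int_0^1D_x\,dx$.
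\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:record}]
Let $F_x$ be the conditional distribution function of $M$ given $W=x$. After a change on a null set, it is continuous for every $x$. Apply Lemma~\ref{lem:area} with $F=F_W$, $G=F_{W'}$ and $s=V$. Put $\varepsilon=\sup_c\EE D_c\le1$ and $H=H(Q,Q^\top)$.

By conditional independence, then \eqref{eq:shift}, and then the uniformity of $F_W(M)$,
\begin{align*}
\EE\int(F_{W'}(z\vee V)-c)_+\,dF_W(z)
&=\EE(F_{W'}(M\vee V)-c)_+\\
&\le\EE(F_W(M)-c)_++\rho=\frac{(1-c)^2}2+\rho.
\end{align*}
Thus $\EE D_c\le\rho+\frac12|\EE\Delta_c|$.

The quantity $\Delta_c$ is an antisymmetric function of $(W,W')$. Let $q,q'$ be the densities of $Q,Q^\top$ with respect to their sum. By Cauchy--Schwarz,
\[
|\EE\Delta_c|=\frac12\Big|\int\Delta_c\,(q-q')\Big|
\le\frac H2\Big(\int\Delta_c^2\,(\sqrt q+\sqrt{q'})^2\Big)^{1/2}
\le H\,(\EE\Delta_c^2)^{1/2}.
\]
Lemma~\ref{lem:area}(iii) gives $\EE\Delta_c^2\le32\varepsilon$. Therefore $\varepsilon\le\rho+H\sqrt{8\varepsilon}$, which implies $\sqrt\varepsilon\le\sqrt\rho+\sqrt8\,H$.

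By Lemma~\ref{lem:area}(i)--(ii) and Markov's inequality, $\PP(F_W(V)\ge r)\le32\varepsilon/r^2$. Using conditional independence once more,
\[
\PP(V>M)=\EE F_W(V)\le\int_0^\infty\min\Big(1,\frac{32\varepsilon}{r^2}\Big)dr
=8\sqrt{2\varepsilon}\le8\sqrt{2\rho}+32H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m\le T/2$, since otherwise $B_m>1$. After a strictly increasing transformation, we may also assume that the scores lie in $(0,1)$. The proof has three parts.

\medskip
\noindent\emph{(1) Subsample the scores.} For $t\ge0$, let $O_t$ be uniform on $\{L,\dots,m\}$, let $\xi_t$ be uniform on $(0,1)$, and let $\zeta_t$ be uniform on $(-1,0)$. These variables, the chain and $\tau$ are all independent. For $\theta\ge0$, put
\[
V_t=S_{t+O_t}+\theta\xi_t.
\]
Because $L\le O_t\le m$, the variable $V_t$ depends on the chain only through $Z_t,\dots,Z_{t+m}$.

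Divide $\{0,\dots,n-1\}$ into consecutive blocks of length $\ell=T-m+1$, where the last block may be shorter. Set $M_t=M_{t-m}\vee V_{t-m}$ if $t-m$ is in the same block as $t$. Otherwise set $M_t=\zeta_t$.

\medskip
\noindent\emph{(2) Bound the probability of a record.} Take $\theta>0$. We check the conditions of Lemma~\ref{lem:record} for
\[
(W,W',M,V)=(Z_\tau,Z_{\tau+m},M_\tau,V_\tau).
\]
The variable $M_t$ is a function of $Z_0,\dots,Z_t$, of $(O_i,\xi_i)_{i<t}$ and of the $\zeta_i$. Given all of these, the law of $(Z_{t+m},V_t)$ depends only on $Z_t$, through a kernel that is the same for every $t$. This gives the conditional independence, including after mixing over $\tau$.

Given $\tau$, the chain and the offsets, $M_\tau$ is the maximum of finitely many continuous variables. Hence it is also atomless given $Z_\tau$.

If $t+m$ is in the same block as $t$, then $(Z_{t+m},M_t\vee V_t)=(Z_{t+m},M_{t+m})$. At most $m\lceil n/\ell\rceil$ values of $t$ fail this condition. So \eqref{eq:shift} holds with $\rho=m/\ell+m/n\le3m/T$. Since $8\sqrt6<20$, we obtain
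\begin{equation}\label{eq:rec}
\PP(V_\tau>M_\tau)\le20\sqrt{m/T}+32\sqrt{\eta_m}.
\end{equation}
A strict inequality at $\theta=0$ persists for all small $\theta>0$. By Fatou's lemma, \eqref{eq:rec} also holds for $\theta=0$, which we assume from now on.

\medskip
\noindent\emph{(3) Pass from records to ranks.} Fix $t\in\{0,\dots,n-1\}$ and $o\in\{L,\dots,m\}$, and put $u=t+o$. The scores that enter $M_t$ have indices $i=t-jm+O_{t-jm}$, where $j\ge1$ and $jm\le\min(t,T-m)$. All of these indices satisfy $\max(L,u-T)\le i<u$.

Different values of $j$ draw from disjoint ranges of indices, because $L\ge1$. So each index is selected with probability at most $1/(m-L+1)$. The negative starting value cannot reach $S_u$. A union bound gives
\[
\PP(M_t\ge S_u\mid\text{chain})\le\frac{R_u}{m-L+1}\le\frac12\qquad\text{on }\{R_u\le k\}.
\]
The offset $O_t$ is independent of $M_t$ and the chain. For each $o$, the values $t+o$ include $m,\dots,n$. Therefore
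\[
\PP(V_\tau>M_\tau)\ge\frac1{2n}\sum_{u=m}^n\PP(R_u\le k).
\]
The times $u<m$ contribute at most $m/n\le\sqrt{m/T}$ to the left side of \eqref{eq:main}. Together with \eqref{eq:rec}, this proves \eqref{eq:main}.

For a stationary chain, $\PP(R_t\le k)$ is constant for $t\ge T+L$. It is at least as large at earlier times, when the window is shorter. The last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:enbpi}]
For $t\ge L$, let $S_t$ be the residual of $\hat f$ at the pair $\varphi(Z_{t-L},\dots,Z_t)$. Given $\cG$, this is a score with memory $L$. Except with probability $(T+1)\delta$, we have $e_i=S_i$ for all $i$ with $\max(L,t-T)\le i\le t$.

If $Y_t$ lies above $\widehat C_t$, then at most $k$ residuals in the window are greater than or equal to $e_t$. Outside the exceptional event, this implies $R_t\le k$. If $Y_t$ lies below $\widehat C_t$, the same holds for the score $-S_t$. Apply Theorem~\ref{thm:main} to both scores conditionally on $\cG$, and take expectations.
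\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The measure $\Pi(dx,dy)=\pi(dx)P^m(x,dy)$ is symmetric. Let $Q^{(t)}$ be the law of $(Z_t,Z_{t+m})$. For $t\ge1$, we have $Q^{(t)}=f_t(x)\Pi$ and $(Q^{(t+m)})^\top=f_{t+m}(y)\Pi$. Since $f_{t+m}(Z_{t+m})>0$ almost surely,
\[
\KL\big(Q^{(t)}\,\|\,(Q^{(t+m)})^\top\big)=\EE\log\frac{f_t(Z_t)}{f_{t+m}(Z_{t+m})}=h_{t+m}-h_t.
\]
The case $m=1$ shows that $h_t$ is nondecreasing.

Let $Q'=n^{-1}\sum_{t=0}^{n-1}Q^{(t+m)}$. We use convexity, bound the term $t=0$ by $2$, and telescope the other terms:
\[
H^2(Q_m,Q'^\top)\le\frac1n\Big(2+\sum_{t=1}^{n-1}(h_{t+m}-h_t)\Big)\le\frac{2+m(h_{2n}-h_1)}n.
\]
The mixtures $Q'$ and $Q_m$ differ in at most $m$ of their $n$ terms, so $H^2(Q'^\top,Q_m^\top)\le2m/n$. The triangle inequality gives
$\eta_m\le\{4+2m(h_{2n}-h_1)+4m\}/n$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
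\emph{Proof of (i).} Put $b=\sqrt\eta/2\le1/2$. Let $(Z_t)_{t\in\mathbb Z}$ be the stationary walk on the cycle $\{0,\dots,N-1\}$, $N\ge3$, that jumps with probability $1/m$ at each step. A jump equals $\pm1$ with probabilities $(1\pm b)/2$. The stationary law is uniform. Comparing an $m$-step path with its reversal gives
\[
\eta_m\le\KL(Q_m\|Q_m^\top)\le m\cdot\frac bm\log\frac{1+b}{1-b}\le4b^2=\eta.
\]
Let $u(t)\le t$ be the time of the last jump, and define
\[
Y_t=(L+1)Z_t+\min\{t-u(t),L\}.
\]
This is a function of $Z_{t-L},\dots,Z_t$, so the series is in $\mathcal P(L,m,\eta)$.

Take $t=T+1$ and $u=u(t)$. Let $K=\lfloor4T/m\rfloor$. Consider the following events.
\begin{enumerate}
\item[(a)] $t-u\le L+k$. This has probability at least $1-e^{-1/2}\ge1/3$, because $L+k\ge m/2$.
\item[(b)] There are at most $K$ jumps at times $u-T+1,\dots,u$. Given $u$, their expected number is at most $1+T/m\le2T/m$. So this has conditional probability at least $1/2$.
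\item[(c)] Reading the jumps backward from time $u$, the first $K$ partial sums are all positive. This event is independent of the jump times.
\end{enumerate}
The probability of (c) is at least $b$, the probability that the biased walk stays positive forever. By monotone coupling, it is also at least its value for $b=0$, which is
\[
2^{-K}\binom{K-1}{\lfloor(K-1)/2\rfloor}\ge\frac1{3\sqrt K}\ge\frac16\sqrt{m/T}.
\]
Thus the three events occur together with probability at least $(\sqrt{m/T}+\sqrt\eta)/72$.

Except with probability $2T/N$, the walk does not pass between $N-1$ and $0$ during the last $T$ steps. In that case (b) and (c) imply $Z_i<Z_t$, and hence $Y_i<Y_t$, for $t-T\le i<u$. Among the times $u\le i<t$, exactly $(t-u-L)_+$ have $Y_i\ge Y_t$. By (a), this number is at most $k$. Taking $N$ large proves (i).

\emph{Proof of (ii).} By Theorem~\ref{thm:main} with $k=0$ and $m=L$, the rule $[\min_iY_i,\max_iY_i]$ has miscoverage at most $2B_L$. This gives the upper bound.

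For the lower bound, fix a bounded rule and take the series from (i) with $k=0$. Its values lie in a finite set $\{0,\dots,v_*\}$. We construct an increasing map $\psi$ on this set, starting from $\psi(0)=0$. Given $\psi(0),\dots,\psi(v)$, there are finitely many inputs in $\{\psi(0),\dots,\psi(v)\}^T$. Choose $\psi(v+1)>\psi(v)$ so large that, on each of these inputs, the upper endpoint of the rule is below $\psi(v+1)$ with probability at least $1/2$.

The series $\psi(Y_t)$ belongs to the same class. Whenever $Y_{T+1}>\max_{1\le i\le T}Y_i$, the rule misses $\psi(Y_{T+1})$ with conditional probability at least $1/2$. Part (i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
An additional error requires $Y_t\notin J_t$. So (i) is Corollary~\ref{cor:enbpi} with $k=0$.

For (ii), put $\err'_t=\err_t\one\{a_t\ge0\}$. The level increases when $a_t<0$, decreases when $a_t\ge1$, and always moves by at most $\gamma$. Hence $a_t\in[-\gamma,1+\gamma]$ for all $t$. Summing the updates, as in \citet{ACI}, gives
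\[
\Big|\frac1n\sum_{t=1}^n\err'_t-\alpha\Big|=\frac{|a_{n+1}-a_1|}{\gamma n}\le\frac2{\gamma n}.
\]
When $a_t<0$, the algorithm returns $J_t$. Therefore $0\le\err_t-\err'_t\le\one\{Y_t\notin J_t\}$, and Corollary~\ref{cor:enbpi} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:width}]
Let $\hat F_t$ be the empirical distribution function of the window, and put $u_t=2\|\hat F_t-F\|_\infty+1/T$. The inequality $\PP(\|\hat F_t-F\|_\infty>x)\le2e^{-2Tx^2}$ of \citet{Massart} gives $\EE\|\hat F_t-F\|_\infty^2\le1/T$. Hence $\EE(u_t+\gamma)^2\le3\gamma+15/T$.

Let $\bar a_t$ be the projection of $a_t$ on $[0,1]$, so that $|a_t-\bar a_t|\le\gamma$. Let $p_t$ and $p'_t$ be the conditional means of $\err_t$ and $\err'_t$. The interval leaves out a fraction of the window that is within $1/T$ of $\bar a_t$. So $p_t$ and $p'_t$ are within $u_t$ of $\bar a_t$, and within $u_t+\gamma$ of $a_t$. Using $2xy\ge x^2-(x-y)^2$,
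\begin{align*}
\EE(a_{t+1}-\alpha)^2&\le\EE(a_t-\alpha)^2-2\gamma\,\EE[(a_t-\alpha)(p'_t-\alpha)]+\gamma^2\\
&\le(1-\gamma)\,\EE(a_t-\alpha)^2+\gamma(4\gamma+15/T).
\end{align*}
By induction, $\EE(a_t-\alpha)^2\le4\gamma+15/T$. Set $r_t=|a_t-\alpha|+u_t+\gamma$. Then $|p_t-\alpha|\le r_t$ and $\EE r_t^2\le14\gamma+60/T$.

Finally, suppose that $\widehat C_t$ is nonempty. We have $\alpha-r_t\le\bar a_t-u_t$. So any interval with $F$-probability at least $1-\alpha+r_t$ has empirical probability at least $1-\bar a_t+1/T\ge1-k_t/T$. It contains at least $T-k_t$ residuals, and is therefore no shorter than $\widehat C_t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:drift}]
\emph{(1) Memory.} Let $\phi$ and $\Phi$ be the standard normal density and distribution function. The conditional density of $f(\Theta_t,X_t)+\epsilon_t$ is at least $\phi(|x|+b)$, whose integral is $c=2\Phi(-b)$. We can therefore generate the series for $t\ge1$, without changing its law, from i.i.d.\ pairs $\xi_t=(I_t,U_t)$. Here $I_t$ is Bernoulli$(c)$ and $U_t$ is an independent uniform variable. If $I_t=1$, we use $U_t$ to sample from the density $\phi(|x|+b)/c$. Otherwise we use it to sample from the normalized remainder.

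Put $Z_t=(\Theta_t,\xi_t)$, with $\xi_0$ arbitrary, and include $Z_0$ in $\cG$. Assumption~\ref{as:state} holds. When $I_t=1$, the response $Y_t$ is a function of $Z_t$ alone. After $p$ consecutive successes, all later lag vectors and responses are determined by the states from the start of that run onward. Looking for such a run among the times $t-L+1,\dots,t-1$ shows that Assumption~\ref{as:memory} holds with $\delta=(1-c^p)^{\lfloor(L-1)/p\rfloor}$. The choice $L=1+p\lceil2c^{-p}\log T\rceil$ gives $\delta\le T^{-2}$.

\medskip
\noindent\emph{(2) Irreversibility.} Let $\pi_0(d\theta)=\exp\{-\theta^\top(I-A^2)\theta/2\}\,d\theta$. The density of $\pi_0(dx)P_\Theta(x,dy)$ is proportional to $\exp\{-|x|^2/2-|y|^2/2+y^\top Ax\}$, which is symmetric. Thus $Z$ is reversible with respect to the product of $\pi_0$ and the law of $\xi_1$.

Diagonalize $A$. Given $\cG$, a coordinate with eigenvalue $\lambda$ and value $\theta_0$ at time $0$ contributes
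\[
\tfrac12\log(2\pi e\,v_t)-\tfrac12(1-\lambda^2)(\lambda^{2t}\theta_0^2+v_t),
\qquad v_t=\sum_{j=0}^{t-1}\lambda^{2j},
\]
to $h_t$. Since $1=v_1\le v_{2n}\le2n$, its contribution to $h_{2n}-h_1$ is at most $\frac12\log(2n)+\frac12(1-\lambda^2)\theta_0^2$. The process started from zero, so $(1-\lambda^2)\EE\theta_0^2\le1$. Theorem~\ref{thm:entropy} now gives, for $m\le n$,
\[
\EE\eta_m\le\frac mn\{8+d(1+\log(2n))\}.
\]
By Jensen's inequality, $\EE B_m\le C'\sqrt{(m/T)(1+dT\log n/n)}$ for an absolute constant $C'$. This also holds for $m>n$, since $\eta_m\le2$.

Apply Corollary~\ref{cor:enbpi} with $m=L+2\lfloor\alpha T\rfloor$ to obtain the first bound. Apply Theorem~\ref{thm:algo} with $m=L$ to obtain the second.
\end{proof}

\end{document}
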